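# SUPERCOMPLEXIFICATION AND THE CLASSIFICATION OF ODD BIHAMILTONIAN STRUCTURES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supercomplexification turns a bihamiltonian soliton equation into an $N=2$ supersymmetric equation with two odd Poisson brackets. We prove a converse. If a local bihamiltonian structure on chiral $N=2$ superfields has a supersymmetric, semisimple hydrodynamic limit, then it is odd and is Miura equivalent, to all orders, to a supercomplexification. For every $N=2m$, the deformations of a supercomplexified semisimple pencil are classified by central invariants with values in a Grassmann algebra, and the converse fails for $N\ge4$. We also determine all polynomial superbosonic currents of the supercomplexified KdV equation.

## 1 Introduction

A pair of compatible Poisson brackets is one of the basic sources of commuting flows in soliton theory [1]. For supersymmetric equations these brackets may be odd. This happens for the $N=1$ KdV equation of Becker and Becker [2], and for the $N=2$ equations which Popowicz obtained by supercomplexification [3–5].

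In all these equations the fermions are absent from the evolution of the bosons. The papers [3–5] construct examples. They do not decide whether this decoupling is peculiar to the ansatz, or whether other odd bihamiltonian structures exist on the same superfields.

We answer both questions for structures with a supersymmetric, semisimple hydrodynamic limit. The dispersive terms may depend on the fermions in any way and need not be supersymmetric. The results are as follows.

- For $N=2$, every such structure is a supercomplexification in suitable variables, and so are its flows (Theorem 1). Oddness, supersymmetry at all orders and decoupling of the bosons are therefore forced.
- For every $N=2m$, the deformations of a supercomplexified pencil are classified by central invariants, and all values of the invariants occur (Theorem 2). For $N\ge4$ some deformations break supersymmetry in all variables (Theorem 4).
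- The supercomplexified KdV equation has only one polynomial superbosonic current, and it is linear (Theorem 3). The absence of such currents was asserted in [4] from computer calculations, which [5] reports up to weight 11.

For bosonic semisimple structures, the classification by central invariants is due to Dubrovin, Liu and Zhang [6] and to Carlet, Posthuma and Shadrin [7]. The closest result to ours is the variational bihamiltonian cohomology of Liu, Wang and Zhang [8]; see also [9]. In our language it concerns $N=1$ brackets in which bosons commute, boson–fermion brackets contain no fermions, and fermion–fermion brackets are linear in the fermions. The remaining terms, which can feed fermions into the bosonic equations, are not treated there. Lifts by commutative algebras are constructed in [10–12], and [11] classifies second order deformations of two-component examples.

Odd brackets go back to Leites, and our $N=1$ lift is a form of Koszul's bracket [13]. The complex depending polynomially on $\lambda$ and the sequence (4) come from [14]. Lemmas 1 and 2 are super versions of theorems of Dubrovin–Novikov [15] and Getzler [16]. Lemma 3 extends a known property of the periods of a Frobenius manifold [17], and the weight argument in Lemma 4 is that of Gelfand and Fuks [18].

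## 2 Supercomplexification

Let $D_k=\partial/\partial\theta_k+\theta_k\partial$, where $k=1,2$ and $\partial=\partial/\partial x$. The ansatz of [4] is
$$u=(D_1D_2U)+iU_x .$$
It gives $(D_1+iD_2)u=0$ and $U=\partial^{-1}\mathrm{Im}\,u$. Thus $u$ is a chiral superfield: it depends only on $\zeta=\theta_1+i\theta_2$ and $x-i\theta_1\theta_2$. We denote the latter variable by $x$ again and write $u=b+\psi\zeta$. The supercharges act as $\partial_\zeta-\zeta\partial$ and $i(\partial_\zeta+\zeta\partial)$. Locality of brackets will refer to the components $b,\psi$.

**Brackets.** Consider even and odd fields $w^A$. All coefficients are germs of analytic functions at a point $w_0$, and there are no odd constants. To describe brackets of parity $\pi$, introduce momenta $p_A$ of parity $|w^A|+\pi+1$. Let $\mathcal A^k_d$ be the differential polynomials of degree $k$ in the momenta which contain $d$ derivatives, and put $\mathcal F=\mathcal A/\partial\mathcal A$. We call $d$ the degree.

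The canonical form $\omega$, which pairs $w$ with $p$, assigns to each $F\in\mathcal F$ a derivation $X_F$ commuting with $\partial$:
$$\iota_{X_F}\omega=(-1)^{|X_F|}\delta F,\qquad [F,G]=X_FG .$$
This makes $\mathcal F$ a Lie superalgebra, graded by the parity of $X_F$. Elements of $\mathcal F^1$ are local flows. A local Poisson bracket is an element $P\in\mathcal F^2$ with $X_P$ odd and $[P,P]=0$. A bosonic Hamiltonian operator $\mathcal P$ corresponds to $P=\frac12\int p\,\mathcal Pp$, with $X_Pw=\mathcal Pp$.

A bracket is of *hydrodynamic type* if $P\in\mathcal F^2_1$, that is,
$$\{w^A(x),w^B(x')\}=g^{AB}(w)\delta'(x-x')+\Gamma^{AB}_C(w)w^C_x\,\delta(x-x').$$
It is *nondegenerate* if $g$ is invertible. A *deformation* of a compatible hydrodynamic pair $(P_1,P_2)$ is a compatible pair of Poisson brackets given by formal series
$$B_j=P_j+B_{j,2}+B_{j,3}+\dots,\qquad B_{j,d}\in\mathcal F^2_d .$$
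*Miura transformations* have the form $w\mapsto w+$ terms of positive degree. They act as $\exp\mathrm{ad}\,Y$, where $Y=Y_1+Y_2+\dots$ is an even flow and $Y_d\in\mathcal F^1_d$. All statements are made order by order, and no convergence is claimed.

**Lifts.** Let $\Lambda$ be the Grassmann algebra on $\zeta_1,\dots,\zeta_m$. We write its elements on the right, and let $\tau$ extract the coefficient of $\zeta_1\cdots\zeta_m$. Given a functional $F$ of bosonic fields $u^i$ and their momenta, replace $u^i$ by even and $p_i$ by odd superfields depending on $(x,\zeta)$, and set $\hat F=\tau F$. At the base point, $u=u_0$ is independent of $\zeta$.

Up to signs, the components of $p_i$ are the momenta of the components of $u^i$, with $\pi\equiv m\pmod 2$. Their canonical form is $\tau\omega$. Since $\tau$ commutes with $\delta$ and with contractions, $X_{\hat F}$ acts on superfields by the same formulas as $X_F$ acts on fields. Hence
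$$[\hat F,\hat G]=\widehat{[F,G]}. \tag{1}$$
So compatible brackets, flows and changes of variables all lift.

Let $q_a,r_a$ be the odd flows induced by $\partial/\partial\zeta_a$ and $-\zeta_a\partial$. These two operators are derivations commuting with $\partial$, and $\tau\!\int$ vanishes on their images. Therefore $q_a$ and $r_a$ preserve every lift.

For a holomorphic bracket or flow $P$ on a germ $M\subset\mathbb C^n$, its *supercomplexification* $P^{sc}$ is $\hat P$ plus its complex conjugate. It has the $N=2m$ real supersymmetries which act on the components of $u$ as $q_a+r_a$ and $i(q_a-r_a)$. If $u$ and $\bar u$ are treated as independent, $P^{sc}$ is the lift of $P\oplus\bar P$ on $M\times\bar M$.

**Example.** Take $m=1$. The gradient with respect to $u$ is a constant multiple of $\partial^{-1}(D_1+iD_2)\,\delta/\delta U$. Absorbing this constant into $\mathcal P$, we obtain in the variable $U$ the operator
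$$\partial^{-1}\,\mathrm{Im}\big(\mathcal P(u)\,\partial^{-1}(D_1+iD_2)\big). \tag{2}$$
Put $\mathcal V=\partial^3-2u\partial-2\partial u$. For $\mathcal P=i\partial,\ \partial,\ i\mathcal V,\ \mathcal V$, formula (2) gives the operators $P_{11},P_{12},P_{21},P_{22}$ of [4].

A bosonic hydrodynamic pair is *semisimple* if $g_1$ is invertible and the roots of $\det(g_2-\lambda g_1)$ are simple and have nonzero differentials at $u_0$. By [19], the roots $u^i$ are then coordinates in which
$$g_1^{ij}=f^i\delta^{ij},\qquad g_2^{ij}=u^if^i\delta^{ij}. \tag{3}$$
We also call a direct sum of such pairs semisimple, even if different summands share an eigenvalue. This covers $M\times\bar M$ at every base point.

**Theorem 1.** *Let $(B_1,B_2)$ be compatible real local brackets of the same parity on the components of $n$ even chiral $N=2$ superfields. Suppose that their leading terms are of hydrodynamic type and supersymmetric, and that the first is nondegenerate.*

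*(a) The brackets are odd, and their leading terms are the supercomplexification of a holomorphic compatible pair.*

*If this pair is semisimple, then moreover:*

*(b) A Miura transformation takes $(B_1,B_2)$ to the supercomplexification of a holomorphic bosonic bihamiltonian structure. The Miura classes with given leading terms correspond bijectively to $n$-tuples of holomorphic germs $c_i(\lambda)$ at $\lambda=u_0^i$.*

*(c) In the new variables, every real even flow which preserves both brackets and has no term of degree zero is the supercomplexification of a bosonic flow. In particular, the bosons evolve autonomously and the fermions obey the linearized equation.*

The analogous theorem holds for real $N=1$ superfields with real eigenvalues and real analytic $c_i$. One omits the second supersymmetry and the factor $\bar M$ from the proof.

## 3 The dispersionless limit

**Lemma 1.** *A nondegenerate hydrodynamic bracket of either parity is constant in suitable coordinates.*

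*Proof.* Put $X=X_P$ and write $Xw=g\phi$. Then $\phi=\nabla_xp$ for a connection $\nabla$ on the bundle of momenta. Let $R$ be its curvature. The expression $S=\nabla_Xp$ is quadratic in the momenta and has degree one, so
$$S=S_1(p,\phi)+S_2(w_x,p,p)$$
with multilinear $S_1,S_2$. Since $X$ commutes with $\partial$,
$$\nabla_X\phi=\nabla_xS+R(g\phi,w_x)p .$$
By $X^2w=0$, the left side is quadratic in $\phi$, with coefficients depending only on $w$. The terms containing $\phi_x$ give $S_1=0$. Those containing $w_{xx}$ give $S_2=0$. The terms containing $p$ then give $R=0$.

In a parallel frame we therefore have $Xp=0$ and $Xw=\sum p_{A,x}e^A$, where $e^A$ is a frame of vector fields. Now $X^2w=0$ says that the $e^A$ supercommute. By the Frobenius theorem $e^A=\partial/\partial f_A$ for some coordinates $f_A$, and $Xf_A=\partial p_A$. In these coordinates the Hamiltonian operator has the form $\partial\circ g(f)$. Its graded adjoint has no term of order zero, so skew-symmetry makes $g$ constant. ∎

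For hydrodynamic $P$, the derivation $X_P$ is a differential of bidegree $(1,1)$ on $\mathcal A$ and $\mathcal F$. Since $\partial$ is injective modulo constants, there is an exact sequence
$$H^k_d(\mathcal A)\to H^k_d(\mathcal F)\to H^{k+1}_d(\mathcal A)\to H^{k+1}_{d+1}(\mathcal A). \tag{4}$$

**Lemma 2.** *If $P$ is nondegenerate, then $H^k_d(\mathcal F)=0$ for $d\ge1$.*

*Proof.* Take flat coordinates $y$ vanishing at $w_0$. After a constant linear change of momenta, $Xy=\sigma_x$ and $X\sigma=0$. Let $h$ be the odd derivation which sends $\sigma^{(s+1)}$ to $y^{(s)}$ for $s\ge0$ and kills the other generators. Then $E=[X,h]$ counts all factors except undifferentiated $\sigma$'s.

For $d\ge1$ the operator $E$ is invertible, because dividing Taylor coefficients by nonzero integers preserves convergence. Thus $H^k_d(\mathcal A)=0$, and (4) gives the claim. ∎

This proof also allows analytic dependence on a parameter.

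*Proof of Theorem 1(a).* Consider one nondegenerate supersymmetric hydrodynamic bracket. Use real components $b^j,\psi^j$, $j=1,\dots,2n$, and let $J$ be the complex structure. The homogeneous parts of the supersymmetries preserve the bracket separately. Three of them are
$$q:\ b\mapsto\psi,\qquad r:\ \psi\mapsto b_x,\qquad q':\ b\mapsto J\psi,$$
each killing the other component.

Let $f$ be a flat coordinate, so that $\int f$ is a Casimir. Then $\int rf$ is a Casimir of degree one, and it vanishes by Lemma 2. Hence
$$b^j_x\,\partial f/\partial\psi^j=\partial G$$
for a function $G$. The left side contains no $\psi_x$, so $G=G(b)$ and $f$ is at most linear in $\psi$. The even flat coordinates $y^j$ thus depend only on $b$. The functions $\chi^j=qy^j$ are also Casimir densities, so $(y,\chi)$ is a flat coordinate system.

Applying $q$ to the constant bracket $\{y^j,\chi^k\}$ gives $\{\chi^j,\chi^k\}=0$. An even constant bracket would also have $\{y^j,\chi^k\}=0$ and would be degenerate. The bracket is therefore odd, and its only nonzero entries are $\{y^j,\chi^k\}=\eta^{jk}\delta'$. Applying $q$ to $\{y^j,y^k\}=0$ shows that $\eta$ is symmetric.

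Next, $q'y^j=J^j_k(y)\chi^k$ is a Casimir density, hence an affine function of the flat coordinates. So $J$ is constant in the coordinates $y$, and we may take these to be the real and imaginary parts of holomorphic coordinates. Applying $q'$ to $\{y^j,y^k\}=0$ gives $J^j_l\eta^{lk}=J^k_l\eta^{lj}$. Thus $\eta$ has no mixed holomorphic–antiholomorphic entries, and the bracket is the supercomplexification of a constant holomorphic bracket.

Apply this to the leading terms of $B_1$ and of $B_2-\lambda B_1$ for a generic real $\lambda$. The resulting bosonic brackets are compatible, by (1) and the injectivity of the lift on $\mathcal F^3$. ∎

## 4 The odd Virasoro-like algebra as a local model

Let $(P_1,P_2)$ be a holomorphic semisimple pair and let $m\ge0$. We work over $\mathbb C$ with the lifted pencil, and write
$$d_j=[\hat P_j,\cdot\,],\qquad X=d_2-\lambda d_1 .$$
Near each eigenvalue, the pencil splits into centreless Virasoro brackets and a constant bracket.

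**Lemma 3.** *Let $\mu$ occur $\nu$ times among the $u_0^i$. There are coordinates $v^1,\dots,v^\nu,y^1,\dots,y^{n-\nu}$, analytic in $(u,\lambda)$ and vanishing at $(u_0,\mu)$, with momenta $\rho,\sigma$, such that*
$$P_2-\lambda P_1=\int\Big(\sum_jv^j\rho_j\rho_{j,x}+\tfrac12\sum_l\sigma_l\sigma_{l,x}\Big).$$

*Proof.* We treat each summand separately. If it does not have the eigenvalue $\mu$, take orthonormal flat coordinates.

Otherwise, say $u_0^1=\mu$, and put $u^1=\lambda+\xi^2$. By (3), the covariant metric of the pencil becomes
$$\frac{4\,d\xi^2}{f^1}+\sum_{j>1}\frac{(du^j)^2}{(u^j-\lambda)f^j}.$$
It is analytic and nondegenerate at $\xi=0$, flat by continuity, and invariant under $\xi\mapsto-\xi$.

Take orthonormal normal coordinates $(z,y)$ centred at $\xi=0$, $u^j=u_0^j$, with the $z$ axis along $\xi$. The reflection is an isometry fixing the centre, so it reverses $z$ and fixes $y$. Hence $y$ and $v=z^2/2$ are analytic in $(u,\lambda)$, and $v$ is a unit times $u^1-\lambda$. They form a coordinate system in which the contravariant metric is $\mathrm{diag}(2v,1,\dots,1)$. The metric determines the bracket for $v\neq0$, and hence everywhere. ∎

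Let $\mathcal A_\mu,\mathcal F_\mu$ have coefficients analytic in $(w,\lambda)$ near $(w_0,\mu)$. Let $\mathcal O_\mu$ be the germs of functions of $\lambda$ at $\mu$. After lifting, we regard $v$ and $\rho$ as fields with values in the algebra $\Lambda^{\oplus\nu}$. Then
$$Xv=2v\rho_x+v_x\rho,\qquad X\rho=\rho\rho_x,\qquad Xy=\sigma_x,\qquad X\sigma=0. \tag{5}$$

**Lemma 4.** *The group $H^k_d(\mathcal F_\mu)$ vanishes in each of the cases*
$$k=1,\ d\ge2;\qquad k=2,\ d=2\ \text{or}\ d\ge4;\qquad k=3,\ d\ge5. \tag{6}$$
*Every class in $H^2_3(\mathcal F_\mu)$ has a unique representative*
$$\tfrac12\sum_{j=1}^\nu\tau\!\int\rho_j\rho_{j,xxx}\,c_j,\qquad c_j\in\mathcal O_\mu\otimes\Lambda. \tag{7}$$

*Proof.* Let $h'$ be the odd derivation which sends $\rho_x$ to the unit of $\Lambda^{\oplus\nu}$ and kills all other jet variables. By (5), the operator $E'=[X,h']$ kills the jets of $y,\sigma$ and satisfies
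$$E'v^{(s)}=(s+2)v^{(s)},\qquad E'\rho^{(s)}=(s-1)\rho^{(s)} .$$
We also have the operator $E$ of Lemma 2, acting on $y,\sigma$. Both are homotopic to zero and act diagonally on monomials with integer eigenvalues. The cohomology of $\mathcal A_\mu$ is therefore that of $\ker E\cap\ker E'$.

This subcomplex is spanned over $\mathcal O_\mu$ by the monomials in the components of $v^{(s)}$, $\rho^{(s)}$ and undifferentiated $\sigma$ for which
$$d=k-N_\sigma-2N_v .$$
Here $N_\sigma$ and $N_v$ count the factors of the indicated type. Let $\mathcal R$ be the subalgebra generated over $\mathcal O_\mu$ by the components of the $\rho^{(s)}$. We obtain
$$H^k_d(\mathcal A_\mu)=0\ \ (d>k),\qquad H^k_k(\mathcal A_\mu)=H^k_k(\mathcal R),\qquad H^3_2(\mathcal A_\mu)=\langle\sigma\rangle\otimes H^2_2(\mathcal R),$$
where $\langle\sigma\rangle$ is the span of the components of $\sigma$. Likewise $H^k_d(\mathcal R)=0$ for $d>k$.

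Since $\rho_{xx}$ is a total derivative, $(\mathcal R/\partial\mathcal R)^1_2=0$. The sequence (4) for $\mathcal R$ then gives $H^2_2(\mathcal R)=0$. In every case of (6), both neighbours of $H^k_d(\mathcal F_\mu)$ in (4) now vanish. The same sequence gives
$$H^2_3(\mathcal F_\mu)\cong H^3_3(\mathcal R)\cong H^2_3(\mathcal R/\partial\mathcal R).$$

In the last group there are no coboundaries. A cochain is $\int\beta(\rho,\rho_{xxx})$ for a unique supersymmetric $\mathcal O_\mu$-valued bilinear form $\beta$ on $\Lambda^{\oplus\nu}$. It is closed exactly when
$$\int\beta(\rho\rho_x,\rho_{xxx})=0. \tag{8}$$
Every form $\beta(e,e')=\ell(ee')$ with linear $\ell$ satisfies (8), since $\rho\rho_x\rho_{xxx}=\partial(\rho\rho_x\rho_{xx})$.

Given any solution of (8), subtract such a form to arrange $\beta(\cdot,1)=0$. Replace $\rho$ by $\rho+\kappa\cdot1$, where $\kappa$ is a new odd scalar field. The part of (8) linear in $\kappa$ is
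$$\int\kappa\,\big(2\beta(\rho_x,\rho_{xxx})+\beta(\rho,\rho_{xxxx})\big)=0,$$
which forces $\beta=0$. Finally, each $\ell$ has the form $\ell(e)=\sum\tau(e_jc_j)$ for unique $c_j$. ∎

We now pass from these local complexes to the pair of brackets. Set
$$BH^k_d=\{Q\in\mathcal F^k_d:\ d_1Q=d_2Q=0\}\big/\,d_2d_1\mathcal F^{k-2}_{d-2}.$$

**Lemma 5.** *For $d\ge2$, the natural map $BH^k_d\to\bigoplus_\mu H^k_d(\mathcal F_\mu)$ is an isomorphism. The sum is over the distinct values of the $u_0^i$.*

*Proof.* We first identify $BH^k_d$ with $H^k_d(\mathcal F[\lambda])$. The top coefficient of a polynomial cocycle is $d_1$-closed, so it equals $d_1G$ by Lemma 2. If the degree in $\lambda$ is $l\ge1$, adding $X(\lambda^{l-1}G)$ lowers it. Every class thus has a representative $Q$ independent of $\lambda$. If $Q=XZ$, the same reduction applies to $Z$, because $d-1\ge1$. It ends with $Z=d_1G$ and $Q=d_2d_1G$. Conversely, $d_2d_1G=X(d_1G)$.

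Let $K_0$ be a union of small disjoint closed discs around the points $\mu$. Let $K_\infty$ be the closure of its complement in the Riemann sphere, and put $K=K_0\cap K_\infty$. For each of these sets, let $\mathcal F(\cdot)$ have coefficients analytic near its product with $\{w_0\}$, with a pole allowed at $\lambda=\infty$. Then
$$0\to\mathcal F[\lambda]\to\mathcal F(K_0)\oplus\mathcal F(K_\infty)\to\mathcal F(K)\to0 \tag{9}$$
is exact. Indeed, Cauchy's formula and Liouville's theorem give this for densities, and also for the kernel of $\partial$, which consists of the functions of $\lambda$. The snake lemma gives it for functionals.

On $K_\infty$ the metric $g_2-\lambda g_1$ is nondegenerate at $u_0$. Normalize its flat coordinates to vanish at $u_0$ with identity Jacobian. They are analytic in $\lambda$, including at infinity, since its connection is also that of $\lambda^{-1}g_2-g_1$. By the proof of Lemma 2, $\mathcal F(K_\infty)$ and $\mathcal F(K)$ have no cohomology in positive degree.

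*Surjectivity.* Given cocycles at the points $\mu$, shrink the discs so that they define a cocycle $Q\in\mathcal F(K_0)$. On $K$ we have $Q=XG$, and $G=G_0-G_\infty$ by (9). Then $Q-XG_0$ and $-XG_\infty$ glue to a polynomial cocycle with the given local classes.

*Injectivity.* Let a polynomial cocycle $Q$ be exact at every $\mu$. Choose the discs so small that $Q=XZ_0$ on $K_0$. We also have $Q=XZ_\infty$ on $K_\infty$. On $K$, the cocycle $Z_0-Z_\infty$ has degree $d-1\ge1$, so it equals $X(G_0-G_\infty)$. Then $Z_0-XG_0$ and $Z_\infty-XG_\infty$ glue to a polynomial primitive of $Q$. ∎

## 5 Classification of the bihamiltonian structures

**Theorem 2.** *Let $(P_1,P_2)$ be a holomorphic semisimple pair with $n$ components, and let $m\ge0$. The Miura classes of deformations of $(\hat P_1,\hat P_2)$ correspond bijectively to the $n$-tuples of central invariants*
$$c_i(\lambda,\zeta)\in\mathcal O_{u_0^i}\otimes\Lambda_{\rm even}.$$
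*The same tuples classify the real deformations of $(P_1^{sc},P_2^{sc})$. The lift and the supercomplexification of a bosonic deformation have the same invariants as that deformation.*

The holomorphic case $m=0$ is the analytic form of the classification in [6, 7].

*Proof.* By Lemmas 4 and 5, $BH^k_d$ vanishes in the cases (6), and $BH^2_3$ is described by (7). Observe that the Miura transformation generated by $d_1G$ fixes $\hat P_1$ and changes the second bracket by $-d_2d_1G$ plus terms of higher degree.

*Normalization.* By Lemma 2, successive Miura transformations make $B_1=\hat P_1$. Compatibility then gives $d_1B_{2,d}=0$ for all $d$. The Jacobi identity gives $d_2B_{2,2}=0$, and we remove $B_{2,2}$ using $BH^2_2=0$. Now $B_{2,3}$ defines a class in $BH^2_3$. Its coefficients in (7) are the invariants $c_i$. They are even because $B_{2,3}$ has the parity of $\hat P_2$.

*Invariance.* Suppose $Y_1+Y_2+\dots$ generates an equivalence between normalized deformations. In degree two we find $d_1Y_1=d_2Y_1=0$. In degree three we then find that $d_1Y_2=0$ and that $B_{2,3}$ changes by $-d_2Y_2$. Since $Y_2=d_1G$ by Lemma 2, the class is unchanged.

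*Uniqueness.* If two normalized deformations have the same class, we can make them agree in degree three. Their first difference then has degree $d\ge4$ and is killed by $d_1$ and $d_2$. It can be removed since $BH^2_d=0$. Induction on $d$ gives an equivalence.

*Existence.* Choose $B_{2,3}$ in the prescribed class. Suppose that, for some $d\ge4$, we have chosen $d_1$-closed terms of degree less than $d$ so that $[B_2,B_2]$ vanishes in degrees at most $d$. Its part of degree $d+1$ is $d_1$-closed. It is also $d_2$-closed, because $[B_2,[B_2,B_2]]=0$. Since $BH^3_{d+1}=0$, it equals $d_2d_1G$, and the term $B_{2,d}=-\frac12d_1G$ cancels it.

*Lifts and reality.* The normalization of a bosonic deformation and its reduction to (7) both lift, by (1). So lifting preserves the $c_i$.

A real deformation of $(P_1^{sc},P_2^{sc})$ is a deformation of the lifted pencil of $M\times\bar M$. Its invariants on $\bar M$ are conjugate to those on $M$. Each step of the normalization and of the uniqueness proof solves a linear equation with real data, so we may take the real part of the solution. Any tuple is realized by a holomorphic deformation plus its conjugate. ∎

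*Proof of Theorem 1(b).* For $m=1$ we have $\Lambda_{\rm even}=\mathbb C$. By Theorem 2 with $m=0$, some bosonic deformation has the same invariants as $(B_1,B_2)$. By Theorem 2 with $m=1$, its supercomplexification is equivalent to $(B_1,B_2)$. ∎

*Proof of Theorem 1(c).* Let $Y=Y_1+Y_2+\dots$ be such a flow, and work on $M\times\bar M$. Write $Y_1$ as $w_t=Vw_x$. By Lemma 2, it is Hamiltonian for $\hat P_1$ and for a nondegenerate $\hat P_2-\lambda\hat P_1$.

In flat coordinates of either bracket, lowering an index of $V$ gives the Hessian of the Hamiltonian density, as in [20]. So $V$ is self-adjoint for both metrics and commutes with the operator relating them. By (3), it therefore commutes with multiplication of the variations $\delta u^i$ by the superfields $u^i=b^i+\psi^i\zeta$. On the dense open set where the $b^i$ are distinct, $V$ must preserve the mutually orthogonal blocks $(b^i,\psi^i)$.

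The Hessian of the first Hamiltonian density $h$ is thus block diagonal. Being supersymmetric, it also vanishes on the pair $(\partial/\partial\psi^i,\partial/\partial\psi^i)$. Hence it vanishes on all pairs of $\psi$ directions. Since $h$ is odd, in lifted flat coordinates it has the form $h=\alpha_j(y)\chi^j$.

At $\chi=0$, block diagonality says that the tensor $\partial\alpha_j/\partial y^k$ is diagonal in the coordinates (3). It is therefore symmetric and does not mix $M$ with $\bar M$. Consequently $\alpha=d(H+\bar H)$ for a holomorphic function $H$. This shows that $Y_1=Z_1^{sc}$, where $Z_1$ is a bosonic flow preserving $P_1$ and $P_2$.

Take the bosonic deformation in normalized form. We extend $Z_1$, by adding terms $d_1G$, to a flow $Z$ preserving it. The obstructions lie in $BH^2_d$ with $d\ge4$ and vanish. The lowest term of $Y-Z^{sc}$ lies in $BH^1_d=0$ for some $d\ge2$. Hence $Y=Z^{sc}$. ∎

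**Example.** For the dispersionless KdV pencil $(2\partial,\ 2u\partial+u_x)$ we have $v=u-\lambda$. All deformations of its $N=2$ supercomplexification are classified by one holomorphic function $c(\lambda)$. A constant $c$ gives the operator $c\,\partial^3+2u\partial+u_x$. Up to normalization, its supercomplexification is the odd Virasoro-like bracket of [4].

## 6 Superbosonic currents of the N=2 KdV equation

The supercomplexified KdV equation is
$$U_t=-U_{xxx}-6(D_1D_2U)U_x. \tag{10}$$
A *polynomial superbosonic current* is a conserved functional $H=\int dx\,d\theta_1d\theta_2\,h$, where $h$ is an even polynomial with constant coefficients in $U$ and its superderivatives.

**Theorem 3.** *Every polynomial superbosonic current of (10) is a multiple of $\int dx\,d\theta_1d\theta_2\,U$.*

*Proof.* We use the symbolic method [21]. A functional of polynomial degree $l$ in the component fields is faithfully represented by graded-symmetrized polynomials on the hyperplane $k_1+\dots+k_l=0$, where $k_j$ stands for $\partial$ acting on the $j$-th factor. The linear part $T_0$ of (10) multiplies these polynomials by $-\sum k_j^3$. It is therefore injective for $l\ge3$. So a current with no linear or quadratic part is zero.

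The linear part of $H$ is a multiple of the stated functional. This functional is conserved, being $\pm\int\mathrm{Re}\,u\,dx$ at $\theta=0$, and we subtract it. The quadratic part is
$$\int dx\,d\theta_1d\theta_2\;U\big(\alpha(\partial)+\beta(\partial)D_1D_2\big)U,$$
where $\alpha,\beta$ contain only even powers of $\partial$. It remains to prove that $\alpha=\beta=0$.

Set the fermions to zero. At $\theta=0$, introduce a complex potential $w$ with $w_x=u$ and $\mathrm{Im}\,w=U$. It obeys
$$w_t=-w_{xxx}-3w_x^2 .$$
Up to an overall sign, the quadratic part becomes $\int w_xz\,dx$, where
$$z=\gamma(\partial)\bar w,\qquad \gamma(k)=i\alpha(k)+k\beta(k).$$

Let $H^{(l)}$ be the part of $H$ of degree $l$ in $w$ and degree one in $\bar w$. Let $T_1$ be the flow $w\mapsto-3w_x^2$, $\bar w\mapsto0$. Conservation requires $T_0H^{(l+1)}+T_1H^{(l)}=0$. Since
$$T_1\!\int w_xz=3\!\int w_x^2z_x=-T_0\!\int w^2z,$$
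we have $H^{(2)}=\int w^2z$. Then $T_1H^{(2)}=-6\int ww_x^2z$ has the symbol
$$-2(k_1k_2+k_1k_3+k_2k_3)\,\gamma(k_4).$$
To lie in the image of $T_0$, it must vanish when $k_2=-k_1$ and $k_3=-k_4$. There it equals $2k_1^2\gamma(k_4)$. Hence $\gamma=0$, and its even and odd parts give $\alpha=\beta=0$. ∎

## 7 N=4 and higher supersymmetry

For $m\ge2$ the central invariants may depend on $\zeta$. This dependence is exactly the obstruction to supersymmetry.

**Theorem 4.** *For a real deformation of an $N=2m$ supercomplexified semisimple pencil, the following are equivalent.*

*(i) It is Miura equivalent to a supercomplexification.*

*(ii) For each $a$, both brackets are preserved by an odd flow $q_a+Y_1+Y_2+\dots$ with $Y_d\in\mathcal F^1_d$.*

*(iii) All the $c_i$ are independent of $\zeta$.*

*Proof.* Lifts are preserved by $q_a$, and Miura transformations do not change the degree zero part of a flow. So (i) implies (ii). Theorem 2 shows that (iii) implies (i).

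Assume (ii) and normalize the deformation. In degree three, invariance of the brackets gives $d_1Y_2=0$ and $[q_a,B_{2,3}]=-d_2Y_2$. By Lemma 2, $q_a$ therefore kills the class of $B_{2,3}$. The flow $q_a$ commutes with the lifted changes of coordinates of Lemma 3. Integration by parts in $\zeta_a$ shows that it acts on (7) by $c_j\mapsto\pm\partial c_j/\partial\zeta_a$. The uniqueness in Lemma 4 now gives (iii). ∎

**Example.** For $m\ge2$, consider on one superfield the operators
$$2\partial,\qquad (1+\zeta_1\zeta_2)\,\partial^3+2u\partial+u_x .$$
They are compatible by (1), which also holds with coefficients in $\Lambda_{\rm even}$. Together with their conjugates they define a real bihamiltonian structure, of parity $m$, whose dispersionless limit has $N=2m$ supersymmetry. Its invariant is $1+\zeta_1\zeta_2$, so no Miura transformation makes it supersymmetric. Thus $N=2$ is the only positive even $N$ for which every deformation is equivalent to a supercomplexification.

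## References

[1] Magri F, J. Math. Phys. 19 (1978) 1156.

[2] Becker K, Becker M, Mod. Phys. Lett. A 8 (1993) 1205; Figueroa-O'Farrill J M, Stanciu S, Phys. Lett. B 316 (1993) 282.

[3] Popowicz Z, Phys. Lett. B 459 (1999) 150.

[4] Popowicz Z, *The supercomplexifications and odd bihamiltonians structures*, nlin/0001028.

[5] Popowicz Z, *N=2 supercomplexification of the Korteweg–de Vries, Sawada–Kotera and Kaup–Kupershmidt equations*, arXiv:1803.08737.

[6] Liu S-Q, Zhang Y, J. Geom. Phys. 54 (2005) 427; Dubrovin B, Liu S-Q, Zhang Y, Comm. Pure Appl. Math. 59 (2006) 559.

[7] Carlet G, Posthuma H, Shadrin S, J. Differential Geom. 108 (2018) 63; see also Carlet G, Kramer R, Shadrin S, *Central invariants revisited*, arXiv:1611.09134.

[8] Liu S-Q, Wang Z, Zhang Y, *Variational bihamiltonian cohomologies and integrable hierarchies I: foundations*, arXiv:2106.13038.

[9] Lorenzoni P, Wang Z, *Generalised (bi-)Hamiltonian structures of hydrodynamic type and (bi-)flat F-manifolds*, arXiv:2604.12819.

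[10] Strachan I A B, Zuo D, *Frobenius manifolds and Frobenius algebra-valued integrable systems*, arXiv:1403.0021.

[11] Della Vedova A, Lorenzoni P, Savoldi A, *Deformations of non semisimple Poisson pencils of hydrodynamic type*, arXiv:1506.02309.

[12] Carlet G, Makris D, Shadrin S, *Lifts of partial cohomological field theories and examples of bi-Hamiltonian structures in the non-semisimple case*, arXiv:2607.22084.

[13] Leites D A, Dokl. Akad. Nauk SSSR 236 (1977) 804; Koszul J-L, Astérisque, hors série (1985) 257.

[14] Liu S-Q, Zhang Y, *Bihamiltonian cohomologies and integrable hierarchies I: a special case*, arXiv:1208.5847.

[15] Dubrovin B A, Novikov S P, Soviet Math. Dokl. 27 (1983) 665.

[16] Getzler E, Duke Math. J. 111 (2002) 535.

[17] Dubrovin B, *Painlevé transcendents in two-dimensional topological field theory*, math/9803107.

[18] Fuks D B, 1986 *Cohomology of Infinite-Dimensional Lie Algebras* (New York: Consultants Bureau).

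[19] Ferapontov E V, J. Phys. A 34 (2001) 2377.

[20] Tsarev S P, Math. USSR Izv. 37 (1991) 397.

[21] Gelfand I M, Dikii L A, Russian Math. Surveys 30:5 (1975) 77.
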